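# Spin-independent bounds on a 60 GeV resonance in $e^+e^-\to\mu^+\mu^-\gamma\gamma$ at LEP and their consequences at future colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The resonance interpretation of the LEP $\mu^+\mu^-\gamma\gamma$ events is examined for a particle of any spin with arbitrary vertices to the photon and the $Z$ boson. The exact allowed region of the muon, neutrino and hadron rates is found. In particular, the hadron-to-muon ratio always lies between 3 and 61/3. A dispersive inequality then bounds the photon-mediated rate by $Z\to3\gamma$ and by the running of $\alpha$. Barring cancellations in the electroweak fit, the product branching ratio for $m_{\mu\mu}>18$ GeV is below $2.8\cdot10^{-7}$ for every spin, more than three times lower than the direct limit. For a CP-conserving pseudoscalar with dimension-five couplings it is below $3.8\cdot10^{-9}$.

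## 1. INTRODUCTION

In 1992 the L3 detector recorded four events of the reaction
$$e^+e^-\to l^+l^-\gamma\gamma$$
with a diphoton mass near 60 GeV [1]. Litvin and Slabospitsky [2] fitted six constant couplings of a spin-0 resonance $R$ to five LEP reactions. They obtained 0.13 muon events, against five observed by the four experiments. Other spin-0 models were examined in [3,4], and the QED background in [5].

The number 0.13 is the value at the maximum of a likelihood, not an upper limit, and it depends on the list of vertices. We shall see that one omitted operator, of the same dimension as those retained, raises the fitted yield tenfold. Higher spins and form factors were not considered.

DELPHI later limited the $Z$ branching ratios into $l^+l^-\gamma\gamma$, $\nu\bar\nu\gamma\gamma$ and $q\bar q\gamma\gamma$ to $(3\text{–}4)\cdot10^{-6}$ [6]. Stronger constraints exist for particular interactions: a Higgs-like $RZZ$ vertex [7], axion-like couplings [8], and a coupling to gluons [9]. For arbitrary spin and vertices we know of nothing better than the direct limit.

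Here we derive bounds for that general case. The idea of comparing fermion channels comes from [2–4], and we find its optimal form. The dispersive method is that of Okubo and of Boyd, Grinstein and Lebed [10], whose closest application is to the $\omega\pi$ form factor [11]. We adapt it to the $Z\to R$ transition and treat all spins at once.

Section 2 contains the inequalities and their comparison with the data. Section 3 deals with higher energies, and Section 4 collects the results. The dispersive inequality is proved in the Appendix.

## 2. Model with arbitrary spin and vertices

### 2.1 Theoretical bounds

Let $R$ be a narrow self-conjugate boson of mass $m=60$ GeV with no direct coupling to fermions. We work at lowest order in the electroweak couplings and use
$$M\equiv m_Z=91.19\ \text{GeV},\quad \Gamma_Z=2.495\ \text{GeV},\quad \alpha=1/128,\quad \delta\equiv\tfrac14-\sin^2\theta_W=0.0185 .$$
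The reactions are
$$Z\to R f\bar f,\qquad Z\to R\gamma,\qquad e^+e^-\to ZR. \tag{1}$$

The symbols $B_\mu$, $B_\nu$, $B_h$ denote the branching ratios of the first decay for muons, three neutrinos and five massless quarks. The symbol $B_{3\gamma}$ refers to the second decay. All of them include the factor $\beta=Br(R\to\gamma\gamma)$. As in the muon selection of [2], we require $t\equiv m_{f\bar f}^2>t_0=(18\ \text{GeV})^2$.

*Processes $Z\to Rf\bar f$*

The pair comes from a virtual photon or a virtual $Z$. For a chiral fermion with current $j^\mu$, charge $Q$ and isospin $T_3$, the amplitude is
$$j^\mu\big[Qa_\mu+(T_3-Q\sin^2\theta_W)b_\mu\big]=j^\mu\big[Qv_\mu+(T_3-Q/4)b_\mu\big],\qquad v=a+\delta b. \tag{2}$$
The vectors $a$ and $b$ contain the vertices and propagators. They do not depend on the flavour.

The tensors $j^\mu j^{\nu*}$ of the two chiralities differ only by a term odd under interchange of the fermion momenta. This term drops out for any cuts symmetric under that interchange. The phase-space integral and spin sum therefore define one non-negative Hermitian form $\langle\cdot,\cdot\rangle$, common to all fermions. Summing over charges and colours gives
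$$B_\mu=2\|v\|^2+\tfrac18\|b\|^2,\qquad B_\nu=\tfrac34\|b\|^2,\qquad B_h=\tfrac{22}3\|v\|^2+\tfrac{10}3\mathrm{Re}\langle v,b\rangle+\tfrac{59}{24}\|b\|^2. \tag{3}$$

Hence $3B_h-11B_\mu-8B_\nu=10\,\mathrm{Re}\langle v,b\rangle$, and the Cauchy–Schwarz inequality yields
$$\boxed{9\,(3B_h-11B_\mu-8B_\nu)^2\le100\,B_\nu\,(6B_\mu-B_\nu).} \tag{4}$$

No further restriction on the three rates exists. Any non-negative triple obeying (4) defines through (3) a positive semidefinite Gram matrix for $v$ and $b$. Already for spin 0 there are two independent conserved tensors, the first two in (15) below. Form factors that cancel the propagators make $v$ and $b$ arbitrary real combinations of them, so every such matrix occurs.

Equation (3) also gives
$$B_h-3B_\mu=\tfrac1{12}\|4v+5b\|^2,\qquad \tfrac{61}3B_\mu-B_h=\tfrac1{12}\|20v-b\|^2 .$$
Therefore
$$3B_\mu\le B_h\le\tfrac{61}3B_\mu, \tag{5}$$
and both constants are attained.

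Let $B_\gamma=2\|a\|^2$ be the muon rate from photon exchange alone. Then
$$B_\mu\le B_h/17+0.9\,B_\gamma . \tag{6}$$
Indeed, the right side minus the left side equals
$$0.2314\|a\|^2+0.1380\,\mathrm{Re}\langle a,b\rangle+0.0227\|b\|^2,$$
which has a negative discriminant. It remains to bound $B_\gamma$.

*Processes $Z\to R\gamma$ and $e^+e^-\to ZR$*

Let $P$ and $q$ be the momenta of the $Z$ and of the pair, and define
$$t_\pm=(M\pm m)^2,\qquad w=P\cdot q=\tfrac12(t+M^2-m^2),\qquad \kappa^2=w^2-tM^2=\tfrac14(t-t_-)(t-t_+). \tag{7}$$
Let $X(t)$ be the squared leptonic amplitude, summed over spins and averaged over the lepton direction in the pair frame. The decay and the crossed reaction have the rates
$$\frac{d\Gamma}{dt}=\frac{\kappa X(t)}{384\pi^3M^3},\qquad \sigma(s)=\frac{\kappa X(s)}{32\pi s^2}. \tag{8}$$

Denote the conserved $ZR\gamma^*$ vertex by $V^\mu$. In the $Z$ rest frame take $q=(w,0,0,\kappa)/M$, and put $T=(V^1,V^2)$ and $L=MV^3/w$. Single bars will denote the Euclidean norm, including the sum over the spin states of $Z$ and $R$. Current conservation gives, for photon exchange,
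$$X=\frac{16\pi\alpha}3S,\qquad S=\frac{|T|^2}t+|L|^2,\qquad \Gamma(Z\to R\gamma)=\frac{\kappa_0|T(0)|^2}{24\pi M^3}, \tag{9}$$
where $\kappa_0=(M^2-m^2)/2$.

The cross section splits into a vector and an axial part exactly as $B_\mu$ does in (3). Its axial part thus cannot exceed $\sigma$. Since $a=v-\delta b$, its pure photon part obeys
$$\sigma_\gamma\le(1+16\delta^2)\,\sigma<1.006\,\sigma . \tag{10}$$

*Contribution of the $ZR$ state to the running of $\alpha$*

With $\sigma_{pt}=4\pi\alpha^2/3s$, the $ZR$ intermediate state adds to $\Delta\alpha(M^2)$ the amount
$$\Delta=\frac{\alpha M^2}{3\pi}\int_{t_+}^\infty\frac{\sigma_\gamma/\sigma_{pt}}{s(s-M^2)}\,ds=\frac{M^2}{24\pi^2}\int_{t_+}^\infty\frac{\kappa S\,ds}{s^2(s-M^2)}. \tag{11}$$

Write $V^\mu$ as a finite sum of polynomial tensors times form factors. For the next bound we make the usual analyticity assumptions:

- The form factors are analytic in the plane cut along $[t_+,\infty)$ and real below $t_+$. Thus no further vector state or continuum lighter than $M+m$ contributes to the vertex.
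- They are continuous up to the cut, apart from power behaviour at finitely many points and at infinity.

The Appendix shows that, for any spin and $t_0\le t\le t_-$,
$$\sqrt{S(t)}\le\sqrt{1.01\,|T(0)|^2\Big(\frac1t+\frac1{2t_-}\Big)}+\sqrt{257\,\Delta\,\frac{t+t_-/2}{M^2}} . \tag{12}$$

We need the integrals $I_{n,k}=\int_{t_0}^{t_-}\kappa^nt^k\,dt$. In GeV units, $\kappa\le75.06\sqrt{t_--t}$ on this interval. Elementary integration then gives
$$I_{1,-1}\le1546,\quad I_{1,0}\le8.27\cdot10^5,\quad I_{1,1}\le4.83\cdot10^8,\quad I_{3,-1}\le3.82\cdot10^9,\quad I_{3,1}\le9.25\cdot10^{14}. \tag{13}$$

Insert (12) into (8) and (9) and apply Minkowski's inequality. The two coefficients are
$$\frac{1.01\,\alpha}{3\pi\kappa_0}\Big(I_{1,-1}+\frac{I_{1,0}}{2t_-}\Big)<7.1\cdot10^{-4},\qquad \frac{257\,\alpha\,(I_{1,1}+t_-I_{1,0}/2)}{72\pi^2M^5\Gamma_Z}<1.6\cdot10^{-4}.$$
Together with (6), this gives the main bound:
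$$\boxed{B_\mu\le\frac{B_h}{17}+0.9\Big(\sqrt{7.1\cdot10^{-4}B_{3\gamma}}+\sqrt{1.6\cdot10^{-4}\beta\Delta}\Big)^2 .} \tag{14}$$
It holds for any spin, with or without CP conservation, and for any $RZZ$ vertex.

*Local vertices of a spin-0 resonance*

For local vertices, a measurement at one energy can replace $\Delta$. The complete $RZ\gamma$ vertex from operators of dimension at most five is
$$V^\mu=g_1\big(w\,\epsilon^\mu-(\epsilon\cdot q)P^\mu\big)+g_2\,\varepsilon^{\mu\nu\alpha\beta}\epsilon_\nu P_\alpha q_\beta+g_3\big(t\,\epsilon^\mu-(\epsilon\cdot q)q^\mu\big), \tag{15}$$
where $\epsilon$ is the $Z$ polarization. It gives
$$S=\frac2t\big[(g_1w+g_3t)^2+g_2^2\kappa^2\big]+\Big(g_1M+\frac{g_3w}M\Big)^2. \tag{16}$$
The $g_3$ term comes from $RZ_\mu\partial_\nu F^{\mu\nu}$. This operator is familiar in Higgs physics [12] but is absent from [2]. It produces muon pairs with $B_\nu=B_{3\gamma}=0$.

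Let $\bar\sigma$ be $\beta\sigma$ in femtobarns at $\sqrt s=206$ GeV. For any one part of the amplitude, (8) gives
$$B\le1.45\cdot10^{-15}\,\bar\sigma\int_{t_0}^{t_-}\kappa\,\frac{X(t)}{X(s)}\,\frac{dt}{\text{GeV}^4}, \tag{17}$$
where $B$ and $\bar\sigma$ both refer to that part.

For the $(g_1,g_2)$ part we have $|T(0)|^2=2\kappa_0^2(g_1^2+g_2^2)$ and $S\le(g_1^2+g_2^2)(2\kappa^2/t+3M^2)$. Its muon rate is therefore at most
$$\frac{\alpha}{3\pi\kappa_0^3}\Big(I_{3,-1}+\tfrac32M^2I_{1,0}\Big)B_{3\gamma}\le9.0\cdot10^{-4}B_{3\gamma},$$
and its $\bar\sigma$ is at most $7.6\cdot10^5B_{3\gamma}$.

For the $g_3$ part, $X\propto2t+w^2/M^2$, with $w^2/M^2\le t_-$ in the decay. Then (17) gives at most $1.7\cdot10^{-11}$ per femtobarn. Using the triangle inequality at both energies, together with (10), we obtain
$$\sqrt{B_\gamma}\le\sqrt{9.0\cdot10^{-4}B_{3\gamma}}+\sqrt{1.7\cdot10^{-11}}\Big(\sqrt{1.006\,\bar\sigma}+\sqrt{7.6\cdot10^5B_{3\gamma}}\Big). \tag{18}$$
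The $RZZ$ vertex is still arbitrary here.

For a CP-conserving pseudoscalar, only the $\varepsilon$-tensor survives at dimension five, in both vertices. The photon part then involves only $I_{3,-1}$, so $B_\gamma\le2.5\cdot10^{-4}B_{3\gamma}$. The axial part $B_A=\|b\|^2/8$ has $X\propto t\kappa^2/(t-M^2)^2$. Equations (3) and (17) give
$$B_\mu\le\Big(\sqrt{2.5\cdot10^{-4}B_{3\gamma}}+4\delta\sqrt{B_A}\Big)^2+B_A,\qquad B_A\le3.4\cdot10^{-12}\,\bar\sigma . \tag{19}$$

### 2.2 Comparison with experimental data

Quark masses multiply the vector rates by $u(3-u^2)/2$ and the spin-1 axial rates by $u^3$, where $u^2=1-4m_q^2/t$. Take $m_c=1.5$ GeV and $m_b=4.8$ GeV. For $t>t_0$ every vector factor exceeds 0.96. The axial couplings are equal in size, and the mean of the five axial factors exceeds 0.91. The spin-0 part of the axial current and the leading QCD correction are positive. The physical hadronic rate is thus at least $0.91B_h$.

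*The 1994 event sample*

The sample of [2] has five muon events in 166 pb$^{-1}$, with a background of 0.2, and one hadronic event in 139 pb$^{-1}$. We first take the two acceptances to be equal.

With $g_3$ alone, $B_h=\frac{11}3B_\mu$, so for massless quarks $N$ muon events imply $3.07N$ hadronic ones. The likelihood of the two counts peaks where $5/(N+0.2)+1/N=4.07$, that is, at $N=1.3$. This is ten times the yield found in [2], so the exclusion needs a new argument.

By (5), the hadronic mean is at least $kN$ with $k=2.28$, whatever the spin and vertices. Consider the probability $p$ that the difference of the counts satisfies $n_\mu-n_h\ge4$, as observed. It is largest when the hadronic mean equals $kN$.

In that case, replacing the Poisson means $(N+0.2,\,kN)$ by $(k(N+0.2),\,N)$ gives a distribution $\tilde P$ with
$$P(n_\mu-n_h=j)=k^{-j}e^{0.2(k-1)}\tilde P(n_\mu-n_h=j).$$
For $j\ge4$ the last factor cannot exceed the largest Poisson probability of any single count $n\ge4$, which is $4^4e^{-4}/4!<0.196$. Summing over $j$,
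$$p\le\frac{0.196\,e^{0.2(k-1)}}{k^4(1-1/k)}<0.017\qquad\text{for every }N. \tag{20}$$

The bound stays below 0.05 if the hadronic acceptance is only 80% of the muon one. The quoted background alone also fits these counts poorly. Equation (20) shows that no resonance of the present class makes the fit acceptable.

*Later measurements*

We use the following 95% CL limits.

1. OPAL found $Br(Z\to Rq\bar q)\,\beta<2\cdot10^{-6}$ [13]. Hence $B_h<2.2\cdot10^{-6}$.
2. L3 found $B_{3\gamma}<(0.4\text{–}1.3)\cdot10^{-5}$, depending on the mass and width [14]. We take $1.3\cdot10^{-5}$.
3. At $\sqrt s\simeq206$ GeV, OPAL limited $\beta\sigma\,Br(Z\to q\bar q)$ to at most 60 fb [15]. Allowing a 20% loss to initial-state radiation, we take $\bar\sigma<110$.
4. The electroweak fit [16] gives $\Delta\alpha^{(5)}_{\rm had}=(2716\pm39)\cdot10^{-5}$ indirectly, against $(2760\pm9)\cdot10^{-5}$ directly. The difference is $(-4.4\pm4.0)\cdot10^{-4}$. A flat prior on $\Delta\ge0$ gives $\Delta<6\cdot10^{-4}$.

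The efficiencies behind the first three limits were evaluated for a scalar, and we assume that they carry over. The fourth limit assumes that other new oblique corrections do not cancel $\Delta$. The inequalities of Section 2.1 depend on neither assumption.

Table 1 shows the results with every input at its limit and $\beta\le1$. Event numbers use the normalization of [2], 166 pb$^{-1}\times41.9$ nb, at unit efficiency. By the formulae of [2], the continuum contribution of the $R\gamma\gamma$ vertex adds at most about 0.002 events.

**Table 1.** Upper limits on the resonant muon rate.

| Hypothesis | Source | $B_\mu$ | Events |
|---|---|---|---|
| Direct search, best value divided among three flavours | [6] | $1.0\cdot10^{-6}$ | 7 |
| Any spin, any vertices | (5) | $7.4\cdot10^{-7}$ | 5.1 |
| Any spin, analytic form factors, limit on $\Delta$ | (14) | $2.8\cdot10^{-7}$ | 2.0 |
| Spin 0, vertex (15), any $RZZ$ vertex | (6), (18) | $1.6\cdot10^{-7}$ | 1.1 |
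| CP-conserving pseudoscalar, dimension five | (19) | $3.8\cdot10^{-9}$ | 0.03 |

Only the last limit lies below the fitted value 0.13 of [2]. For a scalar with freely adjustable $RZZ$ couplings, these inputs do not give an upper limit that low.

A mean signal of 4.8 events would need $B_\mu\simeq6.9\cdot10^{-7}$ or more. With limits 1 and 2, (14) then forces $\Delta>2.9\cdot10^{-3}$ for any spin. This is eight standard deviations above the electroweak fit.

Equation (17) also applies to the direct coupling $Z_\mu\partial^\mu R\,\bar l_Ll_R$, which Randall and Rius could not exclude [4]. There $X\propto t\kappa^2$, and limit 3 bounds the electron mode by $2\cdot10^{-11}$. The same bound holds for muons if the coupling is universal, whereas about $10^{-6}$ was required.

## 3. $R$-resonance production at future $e^+e^-$ colliders

The forecast of [2] referred to one set of couplings. It corresponds to about 320 fb in the hadronic channel at 200 GeV, well above the limit later set in [15]. Equation (14) allows a statement that covers all couplings.

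*Process $e^+e^-\to ZR(\to\gamma\gamma)$*

Let $\rho$ be the supremum of $\beta\sigma/\sigma_{pt}$ over all energies. Equations (10) and (11) give
$$\beta\Delta\le1.006\,\rho\,\frac\alpha{3\pi}\ln\frac{t_+}{t_+-M^2}\le3.8\cdot10^{-4}\rho .$$
Consequently
$$B_\mu\le\frac{B_h}{17}+0.9\Big(\sqrt{7.1\cdot10^{-4}B_{3\gamma}}+\sqrt{6.1\cdot10^{-8}\rho}\Big)^2. \tag{21}$$

This form makes no use of the electroweak fit. A mean signal of 4.8 events at LEP requires $\rho>7$. At some energy, resonant $Z\gamma\gamma$ production would then have to exceed seven times the point-like muon-pair cross section. No choice of spin or of analytic form factors avoids this.

*Processes $Z\to Rf\bar f$ at a $Z$ factory*

The derivation of (4) used neither the mass nor the decay mode of $R$. It holds in each interval of $t$ where quark masses can be neglected. A violation of (4) beyond radiative corrections would show that a new state couples directly to fermions, before its spin is known.

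## 4. CONCLUSIONS

The analysis of [2] has been extended from a spin-0 resonance with six constant couplings to a resonance of any spin with arbitrary photon and $Z$ vertices.

The allowed fermion rates are exactly those obeying (4). For equal acceptances, this excludes the whole class at the 98% level on the 1994 sample itself.

With analyticity and later data, the product branching ratio for $m_{\mu\mu}>18$ GeV is below $2.8\cdot10^{-7}$ for every spin, provided $\Delta$ is not cancelled in the electroweak fit. Without that proviso, the limit is $7.4\cdot10^{-7}$ in general and $1.6\cdot10^{-7}$ for spin 0 with a dimension-five photon vertex. A CP-conserving pseudoscalar with dimension-five couplings gives at most 0.03 events.

## Appendix

Here we prove (12). We may assume $\Delta<\infty$.

*Kinematic structure.* In the frame used for (9), all momenta are polynomials in $t$ and $\kappa$. So are the polarization tensors of $R$, which are built from two constant transverse vectors and $(p_R^3,0,0,p_R^0)/m$. Hence $T=T_e+\kappa T_o$, with $T_{e,o}$ analytic in the cut plane.

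Current conservation gives $L=MV^3/w=MV^0/\kappa$. Since $w$ and $\kappa$ have no common zero, $L=L_e+\kappa L_o$ with analytic $L_{e,o}$ as well.

The change $\kappa\to-\kappa$ is a rotation by $\pi$, which leaves spin sums unchanged. Averaging over the two signs gives, in both physical regions,
$$S=\frac{|T_e|^2+\kappa^2|T_o|^2}t+|L_e|^2+\kappa^2|L_o|^2 .$$

At $t=t_-$ the $Z$, the $R$ and the pair are all at rest, and $w=M\sqrt{t_-}$. By rotational invariance the three spatial components of $V$ have equal spin sums. Therefore, for every spin,
$$|L_e(t_-)|^2=\frac{|T_e(t_-)|^2}{2t_-}. \tag{A1}$$

*Map to the unit disc.* Put $r=\sqrt{t_+-t}$. Its values at $t=0$, $t_-$ and $M^2$ are $r_0=151.19$, $r_-=147.94$ and $r_Z=120.59$ GeV. Define
$$z=\frac{r_0-r}{r_0+r},\qquad y=\frac{r-r_-}{r+r_-},\qquad c=\frac{r(r+r_-)}2,\qquad \phi^2=\frac{M^2r^2(r+r_-)}{48\pi r_0(r+r_0)^2(r+r_Z)^2}.$$
Then $t=z(r+r_0)^2$ and $\kappa^2=yc^2$. The cut plane maps onto $|z|<1$, and $t_-$ maps to $z_-=0.01087$. The functions
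$$F_e=\frac{\phi T_e}{r+r_0},\qquad F_o=\frac{\phi\,c\,T_o}{r+r_0},\qquad G_e=\phi L_e,\qquad G_o=\phi\,c\,L_o$$
are analytic in the disc.

On the cut, $z=e^{i\theta}$ and $ds=s|r|\,d\theta/r_0$. Moreover
$$|r+r_0|^2=s,\qquad |r+r_Z|^2=s-M^2,\qquad |c|=\kappa .$$
The two lips contribute equally, because the form factors are real below threshold. With $\|h\|_2^2=\oint|h|^2d\theta/2\pi$, equation (11) becomes
$$\Delta=f^2+\|G_e\|_2^2+\|G_o\|_2^2,\qquad f^2\equiv\|F_e\|_2^2+\|F_o\|_2^2. \tag{A2}$$

The growth assumption and Smirnov's theorem [17] place the four functions in the Hardy space $H^2$. There $\|h\|_2^2$ is the sum of the squared Taylor coefficients. For $0\le z,z'\le z_-$, the Cauchy–Schwarz inequality gives
$$|h(z)|\le\eta\|h\|_2,\qquad |h(z)-h(z')|\le\eta\,|z-z'|\,\|h\|_2,\qquad \eta^2=\sum_{n\ge1}n^2z_-^{2n-2}<1.001. \tag{A3}$$

*The decay region.* Here
$$\phi^2S=\frac{\tau^2}z+|G_e|^2+y|G_o|^2,\qquad \tau^2\equiv|F_e|^2+y|F_o|^2 .$$
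At $t=0$ we have $\tau_0^2=\phi^2(0)|T(0)|^2/4t_+$. Since $0\le y\le y(0)<1$, (A3) gives
$$\tau\le\tau_0+\eta zf.$$
Equation (A1) reads $|G_e(z_-)|=\tau(z_-)/\sqrt{2z_-}$. Using (A3) again,
$$|G_e(z)|\le\frac{\tau_0}{\sqrt{2z_-}}+\eta\sqrt{\frac{z_-}2}\,f+\eta\,(z_--z)\|G_e\|_2 .$$

The triangle inequality in three dimensions now gives
$$\phi\sqrt S\le\tau_0\sqrt{\frac1z+\frac1{2z_-}}+\eta\sqrt W,$$
$$W=zf^2+\Big(\sqrt{z_-/2}\,f+(z_--z)\|G_e\|_2\Big)^2+y\|G_o\|_2^2 .$$
For $t\ge t_0$ we have $z\ge0.32z_-$ and $y\le0.68z_-$, so $y<z+z_-/2$. Applying Cauchy–Schwarz to the middle term of $W$ and using (A2),
$$\eta^2W\le\eta^2\big[z+z_-/2+(z_--z)^2\big]\Delta\le1.01\,(z+z_-/2)\,\Delta .$$

On $0\le t\le t_-$ the function $\phi$ decreases, with $\phi^2(0)/\phi^2(t_-)<1.01$. Also $t/4t_+\le z\le t/(r_-+r_0)^2$. Finally,
$$\frac{1.01}{\phi^2(t_-)(r_-+r_0)^2}=\frac{1.01\cdot24\pi\,r_0(r_-+r_Z)^2}{M^2r_-^3}<\frac{257}{M^2}.$$
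Dividing by $\phi$ and inserting these three estimates proves (12).
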